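\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}

\title{Determining the isometric dimension of finite subsets of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least dimension $m_p(n)$ such that every set of $n$ points in $\ell_p$ embeds isometrically in $\ell_p^{m_p(n)}$. Work of Witsenhausen, Ball and Fichet gives $\binom{n-2}{2}\le m_1(n)\le\binom n2-1$, and the lower bound was conjectured to be exact. We disprove this conjecture and show that the {\sl upper} bound is exact:
\[
m_1(n)=\binom n2-1\qquad\text{for all } n\ge45 .
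\]
For each such $n$, the same formula holds for all $p>1$ sufficiently close to $1$. We also prove $m_p(n)\ge\binom{n-2}{2}$ for $2<p<\infty$ and $n\ge7$. Together with Ball's results, this gives $m_p(n)=n^2/2-O(n)$ for every finite $p\ne2$.

The results can be restated using the link, found by Sitharam and Gao for Euclidean distances, between realizability in a given dimension and {\sl convexity of Cayley configuration spaces}. The main new ingredient is an explicit facet of the cut cone in which {\sl every two cuts cross}.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix $1\le p<\infty$. An {\em $\ell_p$ linkage} $(G,\delta)$ consists of a graph $G=(V,E)$ and a number $\delta(e)\ge0$ for each edge $e$. A {\em realization} in $\ell_p^d$ is a map $x:V\to\R^d$ with
\[
\|x(u)-x(v)\|_p^p=\delta(uv)\qquad(uv\in E).
\]
Let $F$ be a set of non-edges of $G$. The {\em Cayley configuration space} $\Phi^d_F(G,\delta)$ is the set of vectors $(\|x(u)-x(v)\|_p^p)_{uv\in F}$, as $x$ ranges over these realizations.

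The graph $G$ is {\em $d$-realizable in $\ell_p$} if each linkage on $G$ that can be realized in some dimension can be realized in dimension $d$. We write $m_p(n)$ for the least $d$ such that $K_n$ is $d$-realizable in $\ell_p$. Thus $m_p(n)$ is the number of coordinates needed, in the worst case, to reproduce all distances among $n$ points of $\ell_p$. It is unchanged if the points are taken from $L_p$ \cite{ball}.

\medskip\noindent
{\bf Note.} Distances are always recorded by their $p$th powers, and distinct vertices may occupy the same point. Throughout, $N=\binom n2$.

\subsection{Organization}
Section \ref{sec:motivation} gives the background of the problem. Section \ref{sec:questions} lists our results, and Section \ref{sec:novelty} compares them with earlier work. Section \ref{sec:theorems} contains the proofs, and Section \ref{sec:conclusions} describes what remains open.

\section{Motivation}
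\label{sec:motivation}

Any $n$ points of a Euclidean space lie in an affine subspace of dimension $n-1$, and $m_2(n)=n-1$. This argument fails in other norms, because a subspace of $\ell_p$ need not be an $\ell_p$ space. The case $p=1$ has received particular attention. It arises in data analysis, and the $\ell_1$ metrics on $n$ points form the {\em cut cone} of combinatorial optimization \cite{dl}.

Witsenhausen \cite{wit} studied $m_1(n)$ in 1986 and proved that it is at most $N$. Ball \cite{ball} proved this bound for every $p$, and Fichet \cite{fichet} obtained $N-1$. Ball also proved
\[
m_1(n)\ge\binom{n-2}{2},\qquad m_p(n)\ge\binom{n-1}{2}\quad(1<p<2).
\]
The conjecture that
\begin{equation}
\label{eq:conj}
m_1(n)=\binom{n-2}{2}\qquad(n\ge5)
\end{equation}
goes back to Ball; see the account by Deza and Laurent \cite[Section 11.2]{dl}.

The upper bound seems wasteful. A single coordinate of a realization can carry as many as $n-1$ cuts, whereas the bound allows one coordinate for each cut. We show that there are metrics for which no coordinate can carry even two.

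\section{Questions and Contributions}
\label{sec:questions}

\subsection{Question 1: The isometric dimension in $\ell_1$}
What is the value of $m_1(n)$? In particular, is (\ref{eq:conj}) true?
\begin{itemize}
\item[(1)] Theorem \ref{the:main} shows that $m_1(n)=N-1$ for every $n\ge45$. The extremal point sets can be chosen inside a Hamming cube.
\item[(2)] Consequently $N-1$ is the least dimension in which all Cayley configuration spaces of $\ell_1$ linkages on $n\ge45$ vertices are convex. Observation \ref{obs:two} shows that in dimension $N-2$ convexity already fails for a linkage with two non-edges.
\end{itemize}

\subsection{Question 2: Other exponents}
How close is the bound $m_p(n)\le N-1$ to the truth when $p>1$?
\begin{itemize}
\item[(3)] Corollary \ref{cor:near} shows that for each $n\ge45$ it is attained for all $p$ close enough to $1$. So Ball's bound $\binom{n-1}{2}$ is not exact in general either.
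\item[(4)] Theorem \ref{the:large} gives $m_p(n)\ge\binom{n-2}{2}$ for $p>2$ and $n\ge7$. Hence the upper bound is within $2n-4$ of the truth for every finite $p\ne2$.
\end{itemize}

\section{Novelty and Related Work}
\label{sec:novelty}

\begin{itemize}
\item
Realizability of graphs in Euclidean space is due to Belk and Connelly \cite{bc}. Sitharam and Gao \cite{sg} showed, by taking sections and projections of the cone of squared distances, that a $d$-realizable graph has convex squared Cayley configuration spaces. They proved the converse for $d\le3$ by choosing special lengths, including zero lengths and tight triangle inequalities, for which only finitely many Cayley configurations survive. Our argument resembles theirs, with a hypermetric inequality in place of the triangle inequality.

\item
Sitharam and Willoughby \cite{sw} proved the equivalence of realizability and convexity for $\ell_p$ norms in all dimensions. Lemma \ref{lem:convex} is a simple case of their result. Excluded minors for non-Euclidean realizability are studied in \cite{fhjv,fhjm}.

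\item
Ball's lower bounds \cite{ball} also come from faces of the cone of distance vectors, and his example in $\ell_1$ consists of pairwise crossing cuts. Lemma \ref{lem:finite} is his counting principle, stated in terms of convexity. The description of line metrics by nested cuts and the hypermetric inequalities of Deza and Kelly are classical \cite{dl}. Our contribution is a hypermetric inequality whose tight cuts cross pairwise and {\sl also span a hyperplane}. To our knowledge, no improvement on $\binom{n-2}{2}$ was known.

\item
For $p>2$, a lower bound of quadratic order can be extracted from the equality case of Clarkson's inequality, and we make no claim of novelty for the order. The point of Theorem \ref{the:large} is the optimal leading constant with a linear error term. Its proof uses an inequality of Wells and Williams \cite{ww}.
\end{itemize}

\section{Theorems}
\label{sec:theorems}

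\subsection{Basics}

Let $n\ge3$, $U=\{1,\dots,n-1\}$ and $V=U\cup\{0\}$. The {\em distance vector} of $x:V\to\R^d$ is $(\|x(u)-x(v)\|_p^p)_{u<v}\in\R^N$. Write $\Phi^d$ for the set of these vectors. It is the Cayley configuration space of the edgeless graph, with all pairs as parameters.

Since $p$th powers of distances add over coordinates, $\Phi^d$ is the set of sums of $d$ elements of $\Phi^1$. The set $\Phi^1$ is closed under multiplication by nonnegative scalars. Therefore $\mathcal C=\bigcup_d\Phi^d$ is a convex cone, equal to the convex hull of $\Phi^1$.

\begin{lemma}[\cite{sg,sw}]
\label{lem:convex}
For $d\ge1$ the following are equivalent.
\begin{enumerate}
\item $m_p(n)\le d$.
\item Every Cayley configuration space $\Phi_F^d(G,\delta)$ on the vertex set $V$ is convex.
\item $\Phi^d$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) says that $\Phi^d=\mathcal C$. Each $\Phi_F^d(G,\delta)$ is obtained from $\Phi^d$ by fixing the coordinates in $E$ and projecting to those in $F$. So (1) implies (2), of which (3) is a special case. Finally, $\Phi^1\subseteq\Phi^d\subseteq\operatorname{conv}\Phi^1$, so (3) implies (1).
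\end{proof}

We recall the known upper bound with its proof.

\begin{fact}[\cite{fichet}]
\label{fact:upper}
$m_p(n)\le N-1$.
\end{fact}

\begin{proof}
Let $X$ be the set of vectors in $\Phi^1$ whose entries sum to $1$. It lies in an affine space of dimension $N-1$. It is a continuous image of the unit sphere in $\{x\in\R^V:x(0)=0\}$, so it is compact and connected. Fenchel's theorem states that every point in the convex hull of a compact connected subset of $\R^k$ is a convex combination of at most $k$ of its points \cite{hr}. Hence $\mathcal C=\Phi^{N-1}$.
\end{proof}

Call a linear functional $h$ on $\R^N$ {\em valid} if $h\ge0$ on $\Phi^1$.

\begin{lemma}
\label{lem:finite}
Let $h$ be valid. Suppose that $\Phi^1\cap\ker h$ is a union of finitely many rays, and that these span a space of dimension $r$. Then $\Phi^d\cap\ker h$ is the union of the cones generated by at most $d$ of the rays. For $1\le d<r$ the set $\Phi^d$ is not convex, and so $m_p(n)\ge r$.
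\end{lemma}

\begin{proof}
A sum of elements of $\Phi^1$ lies in $\ker h$ exactly when every summand does. This gives the first assertion. If $d<r$, then $\Phi^d\cap\ker h$ is a finite union of cones of dimension less than $r$, while its convex hull has dimension $r$. So it is not convex, and Lemma \ref{lem:convex} applies.
\end{proof}

\subsection{The isometric dimension in $\ell_1$}

\begin{theorem}
\label{the:main}
For every $n\ge45$,
\[
m_1(n)=\binom n2-1 .
\]
Moreover, some set of $n$ points of a Hamming cube has no isometric embedding in $\ell_1^{N-2}$.
\end{theorem}

\noindent
{\sl Structure of Proof.}
We define a valid functional $h$ from integer weights on $U$. Lemma \ref{lem:cross} shows that the cuts on which $h$ vanishes cross pairwise. Lemma \ref{lem:line} deduces that $\Phi^1\cap\ker h$ consists of finitely many rays. Lemma \ref{lem:span} shows that these rays span $\ker h$. The theorem then follows from Lemma \ref{lem:finite}.

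\subsubsection{The inequality}

Let $p=1$. For $S\subseteq U$, let $s_i=1$ if $i\in S$ and $s_i=0$ otherwise. The {\em cut vector} $\delta_S\in\Phi^1$ is the distance vector of the indicator function of $S$:
\[
\delta_S(0i)=s_i,\qquad \delta_S(ij)=s_i+s_j-2s_is_j\qquad(i,j\in U).
\]
As functions of $S$, these $N$ entries span the same space as the $N$ linearly independent monomials $s_i$ and $s_is_j$. Thus evaluation on cut vectors identifies the linear functionals on $\R^N$ with the functions
\begin{equation}
\label{eq:quad}
f(S)=\sum_{i\in S}f_i+\sum_{\{i,j\}\subseteq S}f_{ij}.
\end{equation}

Partition $U$ into four classes and assign weights as follows.
\begin{center}
\begin{tabular}{l|cccc}
class & $A_0$ & $A_1$ & $A_2$ & $A_3$\\ \hline
number of vertices & $5$ & $13$ & $11$ & $n-30$\\
weight of each vertex & $-155$ & $49$ & $48$ & $42$
\end{tabular}
\end{center}
Since $n\ge45$, we have $|A_3|\ge15$. The {\em type} of $S\subseteq U$ is $t=(t_0,t_1,t_2,t_3)$, where $t_k=|S\cap A_k|$. The weight of $S$ is
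\[
L(S)=-155t_0+49t_1+48t_2+42t_3 .
\]
The function $L(L-1)$ has the form (\ref{eq:quad}). So there is a nonzero linear functional $h$ with
\[
h(\delta_S)=L(S)\bigl(L(S)-1\bigr)\ge0\qquad(S\subseteq U).
\]
A {\em root} is a nonempty set $S\subseteq U$ with $L(S)\in\{0,1\}$.

\subsubsection{Each coordinate carries at most one cut}

\begin{lemma}
\label{lem:cross}
Any two distinct roots intersect, and neither contains the other.
\end{lemma}

\begin{proof}
We claim that every nonempty $S$ with $|L(S)|\le1$ has $t_0\ge3$. Let $k=t_1+t_2+t_3$ and $w=49t_1+48t_2+42t_3$.

\smallskip\noindent
{\bf Case $t_0=0$.} Here $L(S)=w\ge42$.

\smallskip\noindent
{\bf Case $t_0=1$.} We need $154\le w\le156$. But $w\le147$ if $k\le3$, and $w\ge168$ if $k\ge4$.

\smallskip\noindent
{\bf Case $t_0=2$.} We need $309\le w\le311$. We have $w\le294$ if $k\le6$, and $w\ge336$ if $k\ge8$. If $k=7$, then $w=294+7t_1+6t_2$. This is at most $308$ when $t_1+t_2\le2$, and at least $312$ otherwise.

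\smallskip
This proves the claim. Every root therefore contains at least three of the five vertices of $A_0$, so any two roots intersect. If $S\subsetneq T$ were roots, then $T\setminus S$ would be a nonempty set of weight $0$ or $\pm1$ with at most two vertices in $A_0$. This contradicts the claim.
\end{proof}

\begin{lemma}
\label{lem:line}
The functional $h$ is valid, and $\Phi^1\cap\ker h$ is the union of the rays generated by the cut vectors of the roots.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance vector of $x:V\to\R$, translated so that $x(0)=0$. Put
\[
S_\theta=\{i:x(i)>\theta\}\quad(\theta>0),\qquad
S_\theta=\{i:x(i)<\theta\}\quad(\theta<0).
\]
These are subsets of $U$, and any two of them are nested or disjoint. Each set that occurs does so for an interval of $\theta$ of positive length. We have $\delta=\int\delta_{S_\theta}\,d\theta$, and hence
\[
h(\delta)=\int L(S_\theta)\bigl(L(S_\theta)-1\bigr)\,d\theta\ \ge\ 0 .
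\]
If equality holds, every nonempty $S_\theta$ is a root. By Lemma \ref{lem:cross}, at most one root occurs. So $\delta$ is a nonnegative multiple of the cut vector of a root. Conversely, all such multiples lie in $\Phi^1\cap\ker h$.
\end{proof}

\subsubsection{The roots span a hyperplane}

\begin{lemma}
\label{lem:span}
The cut vectors of the roots span a space of dimension $N-1$.
\end{lemma}

\begin{proof}
Let $f$ have the form (\ref{eq:quad}) and vanish on every root. We must show that $f$ is a multiple of $L(L-1)$.

Introduce coordinates $(a,b,c,\ell)$ on the space $\R^4$ of types by
\begin{align*}
t_0&=a+b+c, & t_1&=6a-t_0+\ell,\\
t_2&=7b-t_0-\ell, & t_3&=6c-a-2b .
\end{align*}
Substitution gives $-155t_0+49t_1+48t_2+42t_3=\ell$. So $t$ determines $\ell$, then $a$ and $b$, and then $c$. This is therefore an invertible linear change of coordinates, and $\ell$ is the weight. We use the following thirteen types.
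\begin{center}
\begin{tabular}{c|c|c}
$(a,b,c)$ & type with $\ell=0$ & type with $\ell=1$\\ \hline
$(1,1,1)$ & $(3,3,4,3)^*$ & $(3,4,3,3)^*$\\
$(2,1,1)$ & $(4,8,3,2)^*$ & $(4,9,2,2)$\\
$(1,2,1)$ & $(4,2,10,1)^*$ & $(4,3,9,1)$\\
$(1,1,2)$ & $(4,2,3,9)^*$ & $(4,3,2,9)$\\
$(3,1,1)$ & $(5,13,2,1)$ & \\
$(1,1,3)$ & $(5,1,2,15)$ & \\
$(2,2,1)$ & $(5,7,9,0)$ & \\
$(2,1,2)$ & $(5,7,2,8)$ & \\
$(1,2,2)$ & $(5,1,9,7)$ &
\end{tabular}
\end{center}
Each satisfies $0\le t_k\le|A_k|$ for all $k$. Hence sets of each type exist, and all of them are roots. The five starred types satisfy $0<t_k<|A_k|$ for all $k$. They are affinely independent, as their coordinates $(a,b,c,\ell)$ show.

\smallskip\noindent
{\bf Step 1: $f$ depends only on the type.}
Fix distinct vertices $i,i'$ in a class $A_k$, and let $e_k$ be the type of a single vertex of $A_k$. For $T\subseteq U\setminus\{i,i'\}$ put
\[
g(T)=f(T\cup\{i\})-f(T\cup\{i'\})=f_i-f_{i'}+\sum_{j\in T}g_j,
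\]
where $g_j=f_{ij}-f_{i'j}$. If $t$ is in the table, then $g$ vanishes on all such sets $T$ of type $t-e_k$.

Let $j,j'\notin\{i,i'\}$ be distinct vertices in a common class, which may be $A_k$. The type $t=(3,3,4,3)$ takes at least two vertices from each class and omits at least two. So there is a set $T\subseteq U\setminus\{i,i'\}$ of type $t-e_k$ that contains $j$ but not $j'$. Exchanging $j$ for $j'$ preserves its type, and therefore $g_j=g_{j'}$.

It follows that $g(T)$ is an affine function of the type of $T$. For each starred $t$, some subset of $U\setminus\{i,i'\}$ has type $t-e_k$. So this affine function vanishes at five affinely independent points of $\R^4$, and $g=0$.

Thus $f$ is invariant under all permutations within the classes, and so are its coefficients. Hence $f(S)=P(a,b,c,\ell)$, where $(a,b,c,\ell)$ are the coordinates of the type of $S$, and $P$ is a polynomial of degree at most two with $P(0,0,0,0)=0$.

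\smallskip\noindent
{\bf Step 2: $P$ is a multiple of $\ell(\ell-1)$.}
The ten integer points with $a,b,c\ge1$ and $a+b+c\le5$ are the vertices and edge midpoints of a tetrahedron. A polynomial of degree at most two in $a,b,c$ is determined by its values at these points. By the table, $P(a,b,c,0)$ vanishes at all of them except possibly $(1,3,1)$. The polynomial $(b-1)(b-2)$ vanishes at the same nine points and not at the tenth. Hence
\[
P(a,b,c,0)=\alpha(b-1)(b-2)
\]
for some $\alpha$. Evaluating at the origin gives $\alpha=0$.

So $P=\ell\cdot Q$ with $Q$ affine. By the last column of the table, $Q(a,b,c,1)$ vanishes at four affinely independent points of $\R^3$, and hence identically. Thus $Q$ is a multiple of $\ell-1$, as required.
\end{proof}

\begin{proof}
{\bf [Theorem \ref{the:main}]}
By Lemmas \ref{lem:line} and \ref{lem:span}, the functional $h$ satisfies the hypotheses of Lemma \ref{lem:finite} with $r=N-1$. So $m_1(n)\ge N-1$, and Fact \ref{fact:upper} gives equality.

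The set $\Phi^{N-2}\cap\ker h$ lies in finitely many proper subspaces of $\ker h$. Since the cut vectors of the roots span $\ker h$, there are positive integers $c_S$, one for each root $S$, such that $\sum_Sc_S\delta_S$ avoids all these subspaces. This vector is realized in a Hamming cube by using the indicator function of each root $S$ as a coordinate $c_S$ times. The $n$ points are distinct, since fewer points would embed in $\ell_1^{N-2}$ by Fact \ref{fact:upper}.
\end{proof}

\subsubsection{Two non-edges suffice}

\begin{observation}
\label{obs:two}
For $n\ge45$ there is an $\ell_1$ linkage $(G,\delta)$ on $n$ vertices, whose set $F$ of non-edges has size two, such that $\Phi_F^{N-2}(G,\delta)$ meets some line in a finite set of at least two points.
\end{observation}

\begin{proof}
Let $F$ consist of two pairs in $U$, let $G=K_n\setminus F$, and let $\pi:\R^N\to\R^{N-2}$ forget the coordinates in $F$. The coefficient of $h$ on a pair in $U$ is minus the product of its two weights, which is nonzero. So $\pi$ maps $\ker h$ onto $\R^{N-2}$ with a one-dimensional kernel.

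Let $\mathcal K$ be the cone generated by the cut vectors of the roots. It has dimension $N-1$. Choose $z$ in its relative interior such that $\delta=\pi(z)$ lies in no proper subspace of $\R^{N-2}$ spanned by images of cut vectors. Then $I=\mathcal K\cap\pi^{-1}(\delta)$ is a segment of positive length. It is bounded by the triangle inequality, because $G$ is connected.

If a cone generated by at most $N-2$ cut vectors meets $I$, then $\pi$ is injective on it by the choice of $\delta$. So it meets $I$ in one point, and $I\cap\Phi^{N-2}$ is finite by Lemma \ref{lem:finite}. Both ends of $I$ lie in faces of $\mathcal K$ of dimension at most $N-2$, so they belong to $\Phi^{N-2}$ by Carath\'eodory's theorem for cones. With the edge lengths fixed at $\delta$, the equation $h=0$ defines the required line in $\R^F$.
\end{proof}

\subsection{Other exponents}

\begin{corollary}
\label{cor:near}
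For every $n\ge45$ there is $p_0(n)>1$ such that $m_p(n)=N-1$ whenever $1\le p<p_0(n)$.
\end{corollary}

\begin{proof}
Let $x$ be the configuration in a Hamming cube given by Theorem \ref{the:main}. If the statement fails, then by Fact \ref{fact:upper} there are exponents $p_k\to1$ with $m_{p_k}(n)\le N-2$. Choose $y_k:V\to\R^{N-2}$ with $y_k(0)=0$ and with the same $\ell_{p_k}$ distances as $x$. The sequence $(y_k)$ is bounded. The limit of a convergent subsequence has the same $\ell_1$ distances as $x$, a contradiction.
\end{proof}

\begin{theorem}
\label{the:large}
For $2<p<\infty$ and $n\ge7$ we have $m_p(n)\ge\binom{n-2}{2}$.
\end{theorem}

\begin{proof}
Put $r=p/2>1$ and $\bar u=\operatorname{sign}(u)|u|^r$. For all real $u,v$,
\begin{equation}
\label{eq:mazur}
|u-v|^r\le2^{r-1}|\bar u-\bar v|,
\end{equation}
with equality exactly when $u=\pm v$. For $uv\le0$ this is strict convexity of the $r$th power. For $uv>0$ it follows from $|u-v|^r\le|\bar u-\bar v|$.

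Let $\lambda_1=\dots=\lambda_{n-2}=1$. Let $\lambda_{n-1}$ be $1$ if $n$ is odd and $2$ if $n$ is even, and put $\Lambda=\sum_i\lambda_i$. Define
\[
h(\delta)=2^{p-2}\Lambda\sum_{i\in U}\lambda_i\,\delta(0i)-\sum_{\{i,j\}\subseteq U}\lambda_i\lambda_j\,\delta(ij).
\]
Let $\delta$ be the distance vector of points $x_0=0,x_1,\dots,x_{n-1}$ on a line. Squaring (\ref{eq:mazur}) and summing gives
\[
h(\delta)\ge2^{p-2}\Bigl(\Lambda\sum_i\lambda_i\bar x_i^2-\sum_{\{i,j\}\subseteq U}\lambda_i\lambda_j(\bar x_i-\bar x_j)^2\Bigr)
=2^{p-2}\Bigl(\sum_i\lambda_i\bar x_i\Bigr)^2 .
\]
So $h$ is valid. Moreover, $h(\delta)=0$ exactly when the numbers $|x_i|$, $i\in U$, are all equal and $\sum_i\lambda_ix_i=0$.

Scale a nonzero solution so that $x_{n-1}=1$. Then $x_i=2s_i-1$ for $1\le i\le n-2$, where $s$ is the indicator vector of a subset of $\{1,\dots,n-2\}$ of size $k=(n-2-\lambda_{n-1})/2$. Every subset of this size occurs. Hence $\Phi^1\cap\ker h$ consists of finitely many rays, whose generators satisfy
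\[
\delta(0i)=1,\qquad\delta(i,n-1)=2^p(1-s_i),\qquad\delta(ij)=2^p(s_i+s_j-2s_is_j)
\]
for distinct $i,j\in\{1,\dots,n-2\}$.

The dimension of their span equals the rank of the entries of $\delta$, regarded as functions of $s$. The span of these functions contains all $\binom{n-2}{2}$ products $s_is_j$. Gottlieb's theorem \cite{gottlieb} states that the inclusion matrix of $2$-subsets against $k$-subsets of an $m$-set has rank $\binom m2$ when $2\le k\le m-2$. This condition holds for $m=n-2$ because $n\ge7$. So the products are linearly independent, and Lemma \ref{lem:finite} completes the proof.
\end{proof}

\section{Conclusions and Conjectures}
\label{sec:conclusions}

For $n\ge45$, the general convexity bound $\binom n2-1$ is the exact isometric dimension of $n$-point subsets of $\ell_1$. Two questions are not resolved by our arguments.

\subsection{Small numbers of points}
The threshold $45$ comes from our choice of weights, and we have no reason to think it optimal. We have not determined $m_1(n)$ for $7\le n\le44$, nor the first $n$ at which (\ref{eq:conj}) fails. Any facet of a smaller cut cone with pairwise crossing cuts would give a further exact value.

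\subsection{The exact value for a fixed $p>1$}
The interval of exponents in Corollary \ref{cor:near} may shrink as $n$ grows. For fixed $p\ne1,2$, the known bounds still differ by a term linear in $n$. We expect the upper bound to be the correct one here too.

\begin{conjecture}
For every $1<p<\infty$ with $p\ne2$, we have $m_p(n)=\binom n2-1$ for all sufficiently large $n$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ball}
K.~Ball. Isometric embedding in $\ell_p$-spaces. {\em European J. Combin.} 11 (1990), 305--311.

\bibitem{bc}
M.~Belk and R.~Connelly. Realizability of graphs. {\em Discrete Comput. Geom.} 37 (2007), 125--137.

\bibitem{dl}
M.~Deza and M.~Laurent. {\em Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem{fichet}
B.~Fichet. $L_p$-spaces in data analysis. In {\em Classification and Related Methods of Data Analysis} (H.~H.~Bock, ed.), North-Holland, 1988, 439--444.

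\bibitem{fhjm}
S.~Fiorini, T.~Huynh, G.~Joret and C.~Muller. Unavoidable minors for graphs with large $\ell_p$-dimension. {\em Discrete Comput. Geom.} 66 (2021), 301--343.

\bibitem{fhjv}
S.~Fiorini, T.~Huynh, G.~Joret and A.~Varvitsiotis. The excluded minors for isometric realizability in the plane. {\em SIAM J. Discrete Math.} 31 (2017), 438--453.

\bibitem{gottlieb}
D.~H.~Gottlieb. A certain class of incidence matrices. {\em Proc. Amer. Math. Soc.} 17 (1966), 1233--1237.

\bibitem{hr}
O.~Hanner and H.~R{\aa}dstr\"om. A generalization of a theorem of Fenchel. {\em Proc. Amer. Math. Soc.} 2 (1951), 589--593.

\bibitem{sg}
M.~Sitharam and H.~Gao. Characterizing graphs with convex and connected Cayley configuration spaces. arXiv:0809.3935.

\bibitem{sw}
M.~Sitharam and J.~Willoughby. On flattenability of graphs. arXiv:1503.01489.

\bibitem{ww}
J.~H.~Wells and L.~R.~Williams. {\em Embeddings and Extensions in Analysis}. Springer, 1975.

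\bibitem{wit}
H.~S.~Witsenhausen. Minimum dimension embedding of finite metric spaces. {\em J. Combin. Theory Ser. A} 42 (1986), 184--199.

\end{thebibliography}
\end{document}
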